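# Calculating the Fundamental Group of the Circle from Invariant Functions

Claude

*Autonomous unpublished manuscript*

*Abstract*—In homotopy type theory, the circle is presented by one point and one loop, and a theorem of Licata and Shulman identifies its loop space with the group of integers. In this paper, we derive that theorem from one short lemma: a function on loops that is unchanged by composition with the generating loop is constant. The lemma involves neither the integers nor univalence. Once it is proved and the winding number is defined, the rest is elementary algebra. There is no fiberwise decoding map to construct, no total space of a cover to contract, and no universal property to establish.

## I. INTRODUCTION

Homotopy type theory [10] reads types as spaces and identifications as paths, so that theorems of algebraic topology can be proved by the rules of type theory. The standard first example is the circle S¹, generated by a point base and a path loop from base to itself. Write Ω for the type of all paths from base to base. Each $p : \Omega$ has a winding number $\mathsf{wind}\,p$, and each integer $n$ gives a path $\mathsf{loop}^n$. The theorem of Licata and Shulman [6] says that these two operations are mutually inverse and match composition with addition. It concerns Ω itself, and not just its set of components, so it determines all the homotopy groups of the circle.

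The hard part is the equation $\mathsf{loop}^{\mathsf{wind}\,p} = p$. In this paper, we prove it as one proves $\exp(\log y) = y$ in calculus: divide one side by the other, and show that the quotient does not vary. Replacing $p$ by $\mathsf{loop} \circ p$ raises the winding number by one, and therefore leaves

$$p^{-1} \circ \mathsf{loop}^{\mathsf{wind}\,p}$$

unchanged. We show directly that any function on Ω with this property is constant. So the quotient equals its value at the identity path, which is the identity.

This simplifies the calculation in three ways. First, its one circle induction mentions neither the universal cover nor the powers of loop, and the case for loop is just the hypothesis of invariance. Second, the cover is never compared with the path fibration. It is used only to produce the function wind and one equation about it. Third, the same lemma shows that wind is a homomorphism, with no further induction.

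Section II fixes the type theory. Section III introduces the method on the integers. Section IV recalls the circle and proves the lemma, and Section V discusses earlier proofs and carries out the calculation.

## II. BASICS OF HOMOTOPY TYPE THEORY

We work in the setting of [6]: intensional Martin-Löf type theory with function extensionality, univalence, and the circle. We write `a = b` for the type of paths, `≡` for definitional equality, and `:≡` for definitions.

### A. Paths

The identity path is `id`. *Path induction* says that a construction for all `y` and all `q : x = y` is given by its case `y ≡ x`, `q ≡ id`. The endpoint `y` must be a variable. We define inverses and composition ("first `p`, then `q`") in this way:

    ! id   :≡ id
    id ∘ p :≡ p

In [6], composition is defined by induction on the other argument. The two operations agree, by induction on both arguments.

We need four groupoid laws, for paths with arbitrary matching endpoints:

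    assoc  : (q ∘ p) ∘ r = q ∘ (p ∘ r)
    cancel : q ∘ (! q ∘ r) = r
    common : ! (q ∘ p) ∘ (q ∘ r) = ! p ∘ r
    solve  : (! q ∘ r = id) → (r = q)

Each follows by path induction on `q`. When `q` is `id`, the two sides of each of the first three laws coincide, and the hypothesis of the fourth is its conclusion.

### B. Families and Functions

Let `q : x = y`. A type family `E` gives a map `transport E q : E x → E y`, and a function `f` gives a path `ap f q : f x = f y`. Both are defined by path induction:

    transport E id e :≡ e
    ap f id          :≡ id

Function extensionality turns pointwise paths into a path between functions:

    funext : ((a : A) → g a = f a) → g = f

### C. Paths Between Types

A path `u : A = B` in the universe `Type` gives a function `coe u : A → B`, with `coe id a :≡ a`. An *equivalence* is a function with a two-sided inverse. From univalence we need only that an equivalence `e` from `A` to `B` gives a path `ua e : A = B`, with

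    βua : coe (ua e) a = e a

### D. Integers

As in [6], the inductive type `Int` consists of zero, the positive numbers, and the negative numbers. We write `n + 1` for the successor `succ n`. Induction on `Int` proceeds outward from zero: one treats `0`, passes from `n` to `n + 1` when `n ≥ 0`, and passes from `n + 1` to `n` when `n < 0`.

We take for granted that `Int` is an abelian group under addition. In particular, `succ` is an equivalence.

## III. INVARIANT FUNCTIONS ON THE INTEGERS

Let `A` be any type. Call `f : Int → A` *invariant* if `f (n + 1) = f n` for all `n`. An invariant function is constant:

    Int-constant : ((n : Int) → f (n + 1) = f n)
                 → (n : Int) → f n = f 0

The proof is by induction. The case `0` is `id`, and the hypothesis carries the conclusion from `n` to `n + 1` and from `n + 1` to `n`.

As an application, let `g : Int → Int`. Then

    is-identity : (g 0 = 0) → ((n : Int) → g (n + 1) = g n + 1)
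                → (n : Int) → g n = n

Indeed, the difference `g n − n` is invariant, because `(g n + 1) − (n + 1) = g n − n`. So it equals `g 0 − 0`, which is `0`.

The method has three steps: (1) form the difference of the two sides of the desired equation; (2) check that it is invariant; (3) evaluate it at the starting point. We now make the same method available for loops.

## IV. THE CIRCLE

### A. Elimination

The circle is the higher inductive type with generators

    base : S¹
    loop : base = base

We write `Ω :≡ (base = base)`. For a type `X`, which may be the universe, a point `b : X` and a path `l : b = b`, circle recursion gives

    S¹-recursion b l : S¹ → X
    βloop : ap (S¹-recursion b l) loop = l

For a family `M` over `S¹`, a point `b : M base` and a path `l : transport M loop b = b`, circle induction gives

    S¹-induction M b l : (x : S¹) → M x

As in [6], both functions send `base` to `b` definitionally.

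### B. Invariant Functions on Loops

Let `A` be any type. Call `f : Ω → A` *invariant* if we have

    h : (p : Ω) → f (loop ∘ p) = f p

Our main lemma is that **every invariant function on Ω is constant**:

    Ω-constant : ((p : Ω) → f (loop ∘ p) = f p)
               → (p : Ω) → f p = f id

Fix `f` and `h`. We extend `f` from loops to all paths starting at `base`, where path induction applies. Put

    M x :≡ (base = x) → A

so that `f : M base`. The proof consists of three definitions:

    over : {x : S¹} (q : base = x) (g : M x)
         → ((p : Ω) → g (q ∘ p) = f p)
         → transport M q f = g
    over id g k :≡ ! (funext k)                      -- (1)

    F : (x : S¹) → M x
    F :≡ S¹-induction M f (over loop f h)            -- (2)

    F-constant : {x : S¹} (p : base = x) → F x p = f id
    F-constant id :≡ id                              -- (3)

Line (1) is a path induction on `q`, whose endpoint `x` is free. When `q` is `id`, the hypothesis `k` says that `g p = f p` for all `p`, and the goal is `f = g`.

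In line (2), we take `q` to be `loop` and `g` to be `f`. The hypothesis of `over` is then exactly `h`, and its conclusion is the premise of circle induction.

Line (3) is a path induction on `p`, and is well typed because `F base ≡ f`. For the same reason, `F-constant` at `x ≡ base` has type `(p : Ω) → f p = f id`. This proves `Ω-constant`.

Nothing was assumed about `A`. In particular, we may take `A` to be `Ω` without knowing that `Ω` is a set.

## V. THE FUNDAMENTAL GROUP OF THE CIRCLE

Our goal is an equivalence between `Ω` and `Int` that takes composition to addition.

### A. Earlier Proofs

Shulman's original proof [9] defines the universal cover by univalence, contracts its total space, and deduces that its fibers are the path spaces. The contraction can be organized by the flattening lemma [10, §8.1], [2, §2.2], and the deduction by the fundamental theorem of identity types [8, §22]. Licata's encode-decode proof [5, 6] avoids total spaces. It instead extends the power function to a map `Cover x → (base = x)` over the whole circle.

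Another route characterizes `Ω` as the initial pointed type with an automorphism; see Rijke [7, §6.2.4] and Kraus and von Raumer [4]. The theorem then follows quickly, but the work lies in the characterization, which [4] obtains from an isomorphism of wild categories. In a similar spirit, Altenkirch and Scoccola [1] compare two presentations of the integers using a uniqueness principle for successor-preserving maps.

We borrow from this work as follows. The cover, the winding number and the powers are those of [9, 6]. Freeing an endpoint by circle induction and then applying path induction is the idea of [5]. The lemma `over` is a variant of the standard description of paths between functions over a path [10, §2.9]. The statement `Ω-constant` can also be deduced from the main induction principle of [4], applied to the family `f p = f id`. Our contribution is the observation that this special case, which has the direct proof above and needs no computation rule, suffices for the whole calculation.

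### B. Winding Numbers

Send the generating loop to the successor function, and let a loop act on zero:

    Cover : S¹ → Type
    Cover :≡ S¹-recursion Int (ua succ)

    wind : Ω → Int
    wind p :≡ coe (ap Cover p) 0

Then `wind id ≡ 0`. For any family `E` and composable paths `p` and `q`, we have

    coe-∘ : coe (ap E (q ∘ p)) e = coe (ap E q) (coe (ap E p) e)

by path induction on `q`, since the two sides coincide when `q` is `id`. Hence one more turn adds one to the winding number:

    wind-loop : (p : Ω) → wind (loop ∘ p) = wind p + 1

      wind (loop ∘ p)
        = coe (ap Cover loop) (wind p)       -- coe-∘
        = coe (ua succ) (wind p)             -- βloop
        = wind p + 1                         -- βua

The calculation makes no further use of the cover or of univalence.

### C. Powers

Define `loop^ : Int → Ω` by recursion outward from zero:

    loop^ 0       :≡ id
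    loop^ (n + 1) :≡ loop ∘ loop^ n              (n ≥ 0)
    loop^ n       :≡ ! loop ∘ loop^ (n + 1)      (n < 0)

The second equation holds, as a path, for every integer:

    loop^-succ : (n : Int) → loop^ (n + 1) = loop ∘ loop^ n

For `n ≥ 0` this is the definition. For `n < 0` the right side is `loop ∘ (! loop ∘ loop^ (n + 1))`, and `cancel` applies.

### D. The Winding Number of a Power

    wind-power : (n : Int) → wind (loop^ n) = n

We have `wind (loop^ 0) ≡ 0`, and

      wind (loop^ (n + 1))
        = wind (loop ∘ loop^ n)              -- loop^-succ
        = wind (loop^ n) + 1                 -- wind-loop

So this is an instance of `is-identity`.

### E. Every Loop is a Power

    power-wind : (p : Ω) → loop^ (wind p) = p

Form the quotient of the two sides:

    d : Ω → Ω
    d p :≡ ! p ∘ loop^ (wind p)

It is invariant:

      d (loop ∘ p)
        = ! (loop ∘ p) ∘ loop^ (wind p + 1)          -- wind-loop
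        = ! (loop ∘ p) ∘ (loop ∘ loop^ (wind p))     -- loop^-succ
        = d p                                        -- common

By `Ω-constant`, `d p = d id`. But `d id ≡ ! id ∘ loop^ 0 ≡ id`. Thus `! p ∘ loop^ (wind p) = id`, and `solve` gives the result.

### F. Composition

    wind-∘ : (p q : Ω) → wind (p ∘ q) = wind p + wind q

Fix `q`, and put `a p :≡ wind (p ∘ q) − wind p`. This function is also invariant:

      a (loop ∘ p)
        = wind (loop ∘ (p ∘ q)) − wind (loop ∘ p)    -- assoc
        = (wind (p ∘ q) + 1) − (wind p + 1)          -- wind-loop
        = a p

By `Ω-constant`, `a p = a id`. Since `a id ≡ wind q − 0`, the result follows.

### G. Summary

By `wind-power` and `power-wind`, the functions `wind` and `loop^` are mutually inverse. Together with `wind-∘`, this proves the theorem:

> **The map `wind : (base = base) → Int` is an equivalence, and it takes composition of loops to addition of integers.**

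The usual consequences follow. A type with decidable equality is a set [3], so `Int`, and hence `Ω`, is a set. Therefore $\pi_1(S^1) \cong \mathbb{Z}$ as groups, and $\pi_k(S^1)$ is trivial for $k \geq 2$.

We also recover the fiberwise statement of [6]: for every `x : S¹`, the map `λ p → coe (ap Cover p) 0` from `base = x` to `Cover x` is an equivalence. Having a left inverse and a right inverse is logically equivalent to being an equivalence, and any two witnesses of this property are equal [10, §4.3]. We may therefore prove it by circle induction. The case for `base` is the theorem, and the case for `loop` is automatic.

## VI. CONCLUSION

We have calculated the loop space of the circle by checking that three expressions are invariant:

$$\mathsf{wind}(\mathsf{loop}^n) - n, \qquad p^{-1} \circ \mathsf{loop}^{\mathsf{wind}\,p}, \qquad \mathsf{wind}(p \circ q) - \mathsf{wind}\,p.$$

Unlike the proofs by total spaces and by initiality, the calculation needs no general theorem about fibrations or path spaces. The encode-decode proof shares this feature, so it is the natural one to compare against.

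| | Encode-decode [6] | This paper |
|---|---|---|
| Family used in circle induction | `Cover x → (base = x)` | `(base = x) → A` |
| Case for `loop` | five-step calculation | the hypothesis, passed to `over` |
| Lemmas on transport or coercion | 6 | 3 |
| Facts used about `ua` | 2 | 1 |
| Proofs by cases or induction on `Int` | 4 | 2 |

The six lemmas of [6] concern transport in function types, in path types, through `ap`, along composites, along `loop`, and along its inverse. Our three are `over`, `coe-∘` and `wind-loop`. The four integer proofs of [6] are the successor and predecessor laws for powers, the winding number of a power, and the homomorphism property. Our two are `Int-constant` and `loop^-succ`. In exchange, we have the short invariance checks, which use subtraction of integers. Neither column counts groupoid laws or integer arithmetic.

This is a comparison of written proofs in axiomatic type theory. Our proof has not been machine-checked, and we make no claim about the size of proof terms in cubical systems, where some transport equations hold by computation.

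The argument also isolates what univalence is for. Sections IV-B and V-C through V-F need no universe, and they use only two facts about `wind`. They therefore show that *any* function `w : Ω → Int` with `w id = 0` and `w (loop ∘ p) = w p + 1` is an equivalence taking composition to addition, whether or not it comes from a family of types over the circle. Univalence is needed only to supply one such function.
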